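\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[The set of PI-exponents]{Semigroup graded PI-algebras and the set of PI-exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
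We prove that the graded PI-exponent exists for every associative PI-algebra over a field of characteristic $0$ that is graded by a finite semigroup. The same holds for generalized actions of finite dimensional algebras. The PI-algebra need not be finite dimensional or finitely generated. These exponents are algebraic numbers and form a discrete set: a bounded interval contains only finitely many of them, even when the semigroup and the algebra both vary. The least non-integer exponent is $2+2\sqrt2$. Without associativity the situation is the opposite: every real algebraic number $d\geqslant 1$ is the ordinary PI-exponent of a finite dimensional algebra.
\end{abstract}

\maketitle

A grading by a finite semigroup is a very weak additional structure. For instance, a subspace of an algebra $A$ is a homogeneous component of such a grading as soon as it has a complement containing $A^2$. It is natural to ask how much of the asymptotic theory of polynomial identities survives in this generality.

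In 1999 A.~Giambruno and M.\,V.~Zaicev~\cite{GZ} proved Amitsur's conjecture: the codimensions of an associative PI-algebra in characteristic $0$ have an integer exponent of growth. Their theorem was extended to gradings by finite groups by E.~Aljadeff, A.~Giambruno, and D.~La~Mattina~\cite{AG, AGL, GL}, and to actions of semisimple Hopf algebras by Y.~Karasik~\cite{Karasik}. In 2014 A.\,S.~Gordienko~\cite{GSemigroup} found semigroup graded algebras with the exponents $3+2\sqrt2$ and $4+2\sqrt2$. Arbitrarily large non-integer exponents were obtained in~\cite{GJJ}.

These examples raise two questions. Does the exponent always exist, and what takes the place of integrality? Gordienko posed the first question in~\cite{GSimple} and proved the existence for several classes of finite dimensional algebras~\cite{GRadical, GOre, GSimple}. In Theorem~\ref{TheoremAssoc} we answer both questions for all associative PI-algebras, with no finiteness assumption on the algebra. The codimensions behave like $d^n$ up to polynomial factors, and the possible numbers $d$ form a \emph{discrete} set of algebraic numbers.

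For finite groups and semisimple Hopf algebras, one reduces the problem to finite dimensional algebras by an appropriate version of Kemer's representability theorem. For semigroups such a theorem is false (Example~\ref{ExampleContinuum}). We apply Kemer's theory only to ordinary identities. The grading enters through a number attached to each finite dimensional semisimple representation of an algebra of generic elements. We call this number the capacity of the representation.

In the last two sections we drop associativity and consider the question of which numbers are PI-exponents (see~\cite{RZ}). A.~Giambruno, S.\,P.~Mishchenko, and M.\,V.~Zaicev~\cite{GMZ} realized every real number greater than $1$ by an algebra that is in general infinite dimensional. Their finite dimensional examples have the exponents $\beta^{-\beta}(1-\beta)^{\beta-1}$ with rational $\beta$, which are dense in $[1,2]$. M.\,V.~Zaicev and D.~Repov\v s~\cite{ZR} proved that the exponents of finite dimensional unital algebras are dense in $[2,\infty)$. In Theorem~\ref{TheoremNonAssoc} we show that \emph{every} real algebraic number $d\geqslant1$ is the exponent of a finite dimensional algebra, which can be chosen unital if $d\geqslant2$. The main step is arithmetic: $\ln d$ is the entropy of a finite probability distribution with values in $\mathbb Q(d)$ (Proposition~\ref{PropositionEntropy}).

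Several of our tools have predecessors. The weightings of Section~\ref{SectionCapacity} generalize the function $\theta$ used for upper bounds in~\cite{GSemigroup}. A similar duality between entropy and semistability appears in the theory of tensors~\cite{CVZ}. The filtration by trace modules in Section~\ref{SectionKemer} goes back to A.\,R.~Kemer~\cite{Kemer}, A.\,Ya.~Belov~\cite{Belov}, and C.~Procesi~\cite{ProcesiGeometry}. The algebras of Section~\ref{SectionConstruction} are modelled on those of~\cite{GMZ}.

\section{Graded identities, $H$-identities, and their codimensions}

In Sections~1--\ref{SectionProof} the field $F$ has characteristic $0$. All algebras in these sections are associative and not necessarily unital.

Let $H$ be a finite dimensional algebra with $1$. A \textit{generalized $H$-action} on an algebra $A$ is a structure of a left $H$-module with the following property. For each $h\in H$ there are finitely many $h_i',h_i'',h_i''',h_i''''\in H$ such that
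\begin{equation}\label{EqAction}
h(ab)=\sum_i\bigl((h_i'a)(h_i''b)+(h_i'''b)(h_i''''a)\bigr)\quad\text{for all }a,b\in A.
\end{equation}

Let $P_n^H$ be the span of the monomials $x_{\sigma(1)}^{h_1}\cdots x_{\sigma(n)}^{h_n}$, where $\sigma\in S_n$, $h_i\in H$, and the symbol $x^h$ is linear in $h$. Under a substitution $x=a\in A$ this symbol takes the value $ha$. Denote by $P_n^H(A)$ the quotient of $P_n^H$ by the subspace of \textit{$H$-identities} of $A$, i.e.\ of the polynomials all of whose values are zero. The \textit{$n$th $H$-codimension} is $c_n^H(A):=\dim P_n^H(A)$. For $H=F$ we obtain the ordinary codimensions $c_n(A)$. Considering the last factor of a monomial, we see that
\begin{equation}\label{EqStep}
c_{n+1}^H(A)\leqslant(n+1)(\dim H)\,c_n^H(A).
\end{equation}
The $H$-codimensions do not change when the base field is extended.

Suppose that $A=\bigoplus_{t\in T}A^{(t)}$ is graded by a finite semigroup $T$. The \textit{graded codimensions} $c_n^{T\text{-}\mathrm{gr}}(A)$ are defined in the same way, with variables $x_i^{(t)}$ that take values in $A^{(t)}$. The projections onto the components $A^{(t)}$ define a generalized action of the algebra $H=F^T$ of functions on $T$, and $c_n^{T\text{-}\mathrm{gr}}(A)=c_n^H(A)$ for all $n$; see~\cite[Section~4]{GSimple}.

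The group $S_n$ acts on $P_n^H(A)$ by renaming the variables. We write $M(\lambda)$ for the irreducible $FS_n$-module attached to $\lambda\vdash n$, and $\lambda'$ for the conjugate partition. The standard facts about PI-algebras that we use, such as Regev's tensor product theorem and Shirshov's height theorem, can be found in~\cite{AGPR, Drensky}.

\section{The analog of Amitsur's conjecture for arbitrary PI-algebras}

\begin{theorem}\label{TheoremAssoc}
Let $A$ be a non-nilpotent associative PI-algebra over a field $F$ of characteristic $0$ with a generalized $H$-action, where $\dim H<\infty$. Then there exist $d\geqslant1$, $C_1,C_2>0$, and $r_1,r_2\in\mathbb R$ such that
$$C_1n^{r_1}d^n\leqslant c_n^H(A)\leqslant C_2n^{r_2}d^n\quad\text{for all }n\in\mathbb N.$$
Let $\mathcal D$ be the set of all numbers $d$ obtained in this way as $F$, $H$, and $A$ vary. Then
\begin{enumerate}
\item all elements of $\mathcal D$ are algebraic;
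\item every bounded interval contains only finitely many elements of $\mathcal D$;
\item the least non-integer element of $\mathcal D$ is $2+2\sqrt2$.
\end{enumerate}
\end{theorem}

Theorem~\ref{TheoremAssoc} is proved in Section~\ref{SectionProof}, where we also give a formula for $d$.

\begin{corollary}
If an associative PI-algebra $A$ over a field of characteristic $0$ is graded by a finite semigroup $T$, then $\lim\limits_{n\to\infty}\sqrt[n]{c_n^{T\text{-}\mathrm{gr}}(A)}$ exists and belongs to $\mathcal D\cup\{0\}$.
\end{corollary}

\begin{remark}
The hypotheses exclude only trivial cases. If $A$ is nilpotent, then $c_n^H(A)=0$ for large $n$. If $A$ is not a PI-algebra, then $c_n^H(A)\geqslant n!$.
\end{remark}

The following example shows that graded identities cannot in general be represented by finite dimensional algebras. Let $T_2=\{0,v\}$ be the semigroup in which all products equal $0$.

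\begin{example}\label{ExampleContinuum}
For $\Lambda\subseteq\{2,3,\ldots\}$, let $A_\Lambda$ be the monomial algebra generated by $a$ and $z$ whose nonzero words are $z$, the words $a^i$, $za^i$, $a^iz$ with $i\geqslant1$, and the words $za^iz$ with $i\in\Lambda$. It satisfies the identity $[x_1,x_2][x_3,x_4][x_5,x_6]\equiv0$. Define a $T_2$-grading by $A_\Lambda^{(v)}=\langle a,z\rangle_F$ and $A_\Lambda^{(0)}=A_\Lambda^2$. For $n\geqslant2$ the values of
$$[x_1^{(v)},x_2^{(v)}]\,x_3^{(v)}\cdots x_n^{(v)}\,[x_{n+1}^{(v)},x_{n+2}^{(v)}]$$
span $Fza^nz$. So this polynomial is a graded identity if and only if $n\notin\Lambda$. We obtain continuum many ideals of graded identities. Over a countable field, only countably many of them can come from finite dimensional algebras or from their Grassmann envelopes.
\end{example}

\section{Generic elements and pairs of partitions}

Until the end of Section~\ref{SectionProof}, the algebra $A$ is as in Theorem~\ref{TheoremAssoc} and $F$ is algebraically closed. In this section we replace $A$ with a finitely generated algebra.

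There exists $m\geqslant1$ such that $\lambda_{m+1}\leqslant m$ whenever $M(\lambda)$ occurs in $P_n^H(A)$; cf.~\cite{Berele}. Indeed, $P_n^H(A)$ is a quotient of $H^{\otimes n}\otimes P_n^F(A)$. By~\cite{AR}, the constituents of $P_n^F(A)$ satisfy $\lambda_{k+1}\leqslant k$ for some fixed $k$. By~\cite{BR}, this condition describes exactly the constituents of the $n$th tensor power of the superspace $F^{k|k}$. Hence we can take $m=k\dim H$.

Let $E=E^{(0)}\oplus E^{(1)}$ be the infinite dimensional unital Grassmann algebra. Let $X=X^{(0)}\oplus X^{(1)}$, where $\dim X^{(0)}=\dim X^{(1)}=m$. Denote by $\mathcal F$ the tensor algebra without $1$ of the space $X\otimes H$, and write $x^h$ for $x\otimes h$. Every linear map $\varphi\colon X\to A\otimes E$ with $\varphi(X^{(\varepsilon)})\subseteq A\otimes E^{(\varepsilon)}$, $\varepsilon=0,1$, defines a homomorphism $\mathcal F\to A\otimes E$ by $x^h\mapsto h\varphi(x)$. Together these homomorphisms give a surjection
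$$\pi\colon\mathcal F\to B\subseteq\prod_\varphi(A\otimes E).$$
The algebra $B=B^{(0)}\oplus B^{(1)}$ is finitely generated and, by Regev's theorem, it is a PI-algebra. Both subspaces $B^{(\varepsilon)}$ are $H$-invariant, because~\eqref{EqAction} holds for homogeneous elements of $A\otimes E$ up to the sign of the second term.

The group $G:=\GL(X^{(0)})\times\GL(X^{(1)})$ acts on $\mathcal F$ and on $B$. Let $\mu\vdash k$ and $\nu\vdash l$ be partitions with at most $m$ parts. We denote by $L(\mu,\nu)$ the irreducible $G$-module with highest weight $(\mu,\nu)$ and call $n=k+l$ its \textit{degree}. For arbitrary $\mu\vdash k$ and $\nu\vdash l$ put
$$\Phi(\mu,\nu):=\frac{(k+l)!}{\prod_i\mu_i!\,\prod_j\nu_j!},$$
and let $e_{\mu\nu}\in F[S_k\times S_l]\subseteq FS_{k+l}$ be the central idempotent of $M(\mu)\otimes M(\nu)$.

\begin{lemma}\label{LemmaGeneric}
\textup{(1)} There exist $C,r>0$ such that $c_n^H(A)\leqslant Cn^r\max\Phi(\mu,\nu)$ for all $n$. The maximum is taken over the modules $L(\mu,\nu)$ of degree $n$ that occur in $B$, and it is $0$ if there are none.

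\textup{(2)} Let $\mu\vdash k$ and $\nu\vdash l$ have at most $q$ parts, and let $n=k+l\geqslant q^2$. Suppose that $(e_{\mu\nu}g)(b_1,\ldots,b_{n+D})\ne0$ for some $g\in P_{n+D}^H$ and $b_i\in B$, where $b_1,\ldots,b_k\in B^{(0)}$ and $b_{k+1},\ldots,b_n\in B^{(1)}$. Then $c_{n+D}^H(A)\geqslant n^{-2q^2}\Phi(\mu,\nu)$.
\end{lemma}
\begin{proof}
Declare some of the variables of a multilinear polynomial $g$ odd and the others even. Multiply each monomial of $g$ by the sign of the order in which the odd variables occur in it, and call the result $\tilde g$. Then $g$ vanishes under all substitutions from $A\otimes E$ with the given parities if and only if $\tilde g$ is an $H$-identity of $A$. The map $g\mapsto\tilde g$ twists the permutations of the odd variables by the sign character.

(1) By this observation and Schur--Weyl duality, the multiplicity of $L(\mu,\nu)$ in $B$ equals the multiplicity of $M(\mu)\otimes M(\nu')$ in the $F[S_k\times S_l]$-module $P_n^H(A)$. Let $M(\lambda)$ occur in $P_n^H(A)$. Put $\mu=(\lambda_1,\ldots,\lambda_m)$ and $\nu'=(\lambda_{m+1},\lambda_{m+2},\ldots)$. Then $\nu$ has at most $m$ parts. By the Littlewood--Richardson rule, $M(\mu)\otimes M(\nu')$ occurs in the restriction of $M(\lambda)$. Therefore $L(\mu,\nu)$ occurs in $B$, and
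$$\dim M(\lambda)\leqslant\binom nk\dim M(\mu)\dim M(\nu)\leqslant\Phi(\mu,\nu).$$
Moreover, the multiplicity of $M(\lambda)$ does not exceed the dimension of the component of $B$ of degree $n$. This dimension is polynomially bounded by Shirshov's theorem. Finally, there are at most $(n+1)^{2m}$ possible partitions $\lambda$.

(2) We may assume that all $b_i$ are even or odd. By the observation above, $P_{n+D}^H(A)$ contains a copy of $M(\mu)\otimes M(\nu')$. Hence it contains an $FS_n$-module $M(\lambda)$ such that the diagram of $\lambda$ contains the union $\varkappa$ of the diagrams of $\mu$ and $\nu'$. The diagram $\varkappa$ has at least $n-q^2$ boxes. Its hook lengths in the upper left $q\times q$ square are at most $n$. In the $i$th row, the product of the hook lengths to the right of this square is at most $\mu_i!$. In the $j$th column, the product of those below the square is at most $\nu_j!$. Thus
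$$\dim M(\lambda)\geqslant\dim M(\varkappa)\geqslant\frac{(n-q^2)!}{n^{q^2}\prod_i\mu_i!\prod_j\nu_j!}\geqslant n^{-2q^2}\Phi(\mu,\nu).\qedhere$$
\end{proof}

\section{Weightings and the capacity of a representation}\label{SectionCapacity}

By a \textit{representation} we mean a nonzero finite dimensional semisimple representation $\rho\colon B\to\End(W)$. The space $W$ is the direct sum of a subspace annihilated by $B$ and of copies of pairwise non-isomorphic simple modules $W_1,\ldots,W_s$. We have $\bar B:=\rho(B)\cong\bigoplus_i\End(W_i)$. Put $\mathcal M:=\Hom_F(H,\bar B)$ and define
$$\hat\rho\colon B\to\mathcal M,\qquad\hat\rho(b)(h):=\rho(hb).$$
Let $V^{(\varepsilon)}:=\hat\rho(B^{(\varepsilon)})$ and $V:=V^{(0)}\oplus V^{(1)}\subseteq\mathcal M\oplus\mathcal M$.

A \textit{weighting} $a$ is a choice of an $\mathbb R$-grading on each $W_i$. In homogeneous bases it is given by real numbers $a_{ij}$, $1\leqslant j\leqslant\dim W_i$. The matrix unit $e_{jl}\in\End(W_i)$ gets the weight $a_{ij}-a_{il}$. This defines $\mathbb R$-gradings on the algebra $\bar B$ and on the space $\mathcal M=\bigoplus_w\mathcal M_w$. Elements of $\bar B$ of nonzero weight have zero trace on $W$.

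Let $U$ be a subspace of $\mathcal M$ or of $\mathcal M\oplus\mathcal M$. Consider the vectors of $U$ that have no components of weight less than $w$, and denote by $\gr_wU$ the space of their components of weight $w$. The \textit{weights of $U$} are the numbers $w$, each taken $\dim\gr_wU$ times. We denote their sum by $\sigma(U,a)$. Define
$$Z(a):=\sum_w(\dim\gr_wV)\,e^{-w},\qquad\capa(\rho):=\inf_aZ(a).$$
We call $\capa(\rho)$ the \textit{capacity} of $\rho$.

The matrix units and a fixed basis of $H$ give homogeneous coordinates on $\mathcal M$. Call a set of $\dim U$ coordinates a \textit{base} of $U$ if they are linearly independent on $U$. By Gaussian elimination, the weights of $U$ are the weights of some base. Moreover, the $j$th smallest weight of $U$ does not exceed the $j$th smallest weight of any base. Hence
\begin{equation}\label{EqBases}
Z(a)=\max_{\text{bases of }V}\sum e^{-w},\qquad\sigma(U,a)=\min_{\text{bases of }U}\sum w,
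\end{equation}
where each sum runs over the weights of the base.

\begin{lemma}\label{LemmaCapacity}
The infimum in the definition of $\capa(\rho)$ is attained, and $\capa(\rho)\geqslant1$ is an algebraic number. For each $R$, the capacities not exceeding $R$ belong to a finite set that depends only on $R$. A non-integer capacity is at least $2+2\sqrt2$.
\end{lemma}
\begin{proof}
The map $V\to\bar B$, $(v_0,v_1)\mapsto v_0(1)+v_1(1)$, is surjective and is the restriction of a graded map. So, for every $w$, the space $V$ has at least as many weights less than $w$ as $\bar B$ has. It follows that
\begin{equation}\label{EqCoercive}
Z(a)\geqslant\sum_{i,j,l}e^{a_{il}-a_{ij}}\geqslant\dim\bar B.
\end{equation}
If $Z(a)\leqslant R$, then $\dim\bar B\leqslant R$ and all weights lie in $[-\ln R,\ln R]$. Consequently $\dim V\leqslant R^2$.

Fix bases of the $W_i$. By~\eqref{EqBases}, $Z$ is a continuous function of the numbers $a_{ij}$, and only finitely many such functions arise as the bases vary. After the normalization $\sum_ja_{ij}=0$, their sublevel sets are compact by~\eqref{EqCoercive}. Thus the infimum is attained at some weighting $a$.

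Fix homogeneous bases for $a$. Let $\mathfrak t$ be the space of all weightings $\eta$ homogeneous in these bases such that any two matrix units of equal $a$-weight have equal $\eta$-weight. This space contains $a$ and is defined by integer linear equations. The $\eta$-weight of a nonzero $\mathcal M_w$ is a linear form $\ell_w(\eta)$, which takes integer values on the integer points of $\mathfrak t$. For $\eta\in\mathfrak t$ close to $a$ the weights keep their order, so
\begin{equation}\label{EqLaurent}
Z(\eta)=\sum_w(\dim\gr_wV)\,e^{-\ell_w(\eta)}.
\end{equation}
The right-hand side is a convex function on $\mathfrak t$ with a local minimum at $a$. Hence $\capa(\rho)$ is its global minimum.

In exponential coordinates, the right-hand side of~\eqref{EqLaurent} is a Laurent polynomial with integer coefficients. Its critical locus in the complex torus is defined over $\mathbb Q$, and the polynomial is constant on each irreducible component of this locus. Therefore $\capa(\rho)$ is algebraic.

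The function~\eqref{EqLaurent} is determined by the numbers $\dim W_i$, the partition of the matrix units according to their weights, and the numbers $\dim\gr_wV$. If $\capa(\rho)\leqslant R$, then $\dim\bar B\leqslant R$ and $\dim V\leqslant R^2$, so there are only finitely many possibilities for these data.

Suppose that $\capa(\rho)<5$ is not an integer. Then not all weights are zero, so $\bar B$ is not commutative, and $\bar B\cong M_2(F)$ by~\eqref{EqCoercive}. The weights of $V$ are $-w,0,w$ for some $w>0$. Let $m_-,m_0,m_+$ be their multiplicities. The first sentences of the proof give $m_-\geqslant1$ and $m_-+m_0\geqslant3$. The function $m_-e^w+m_0+m_+e^{-w}$ is stationary at a positive $w$. Hence $m_+>m_-$ and $\capa(\rho)=m_0+2\sqrt{m_+m_-}$. This is at least $2+2\sqrt2$ if $m_-=1$, and at least $2\sqrt6>2+2\sqrt2$ if $m_-\geqslant2$.
\end{proof}

\begin{lemma}\label{LemmaUpperTrace}
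Let $\mathcal C$ be a commutative algebra with $1$ on which $G$ acts by automorphisms. Suppose that $\mathcal C$ is generated by the image of a $G$-equivariant linear map $\Tr\colon\mathcal F\to\mathcal C$. Let $\chi\colon\mathcal C\to F$ be a homomorphism such that $\chi(\Tr u)=\tr\rho(\pi(u))$ for all $u\in\mathcal F$. If $\chi$ is nonzero on a submodule $L(\mu,\nu)\subseteq\mathcal C$ of degree $n$, then $\Phi(\mu,\nu)\leqslant\capa(\rho)^n$.
\end{lemma}
\begin{proof}
Fix a weighting $a$ and a number $R$ greater than all weights. Consider the maps $X^{(\varepsilon)}\to V^{(\varepsilon)}$, $x\mapsto\hat\rho(\pi(x^1))$. Choose a basis $x_{\varepsilon1},\ldots,x_{\varepsilon m}$ of $X^{(\varepsilon)}$ and numbers $w_{\varepsilon1}\leqslant\ldots\leqslant w_{\varepsilon m}$ as follows. The last vectors form a basis of the kernel and get the number $R$. The other numbers are the weights of the image, and the image of $x_{\varepsilon j}$ has no components of weight less than $w_{\varepsilon j}$. The weights of the image are among those of $V^{(\varepsilon)}$, with multiplicities. Hence
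$$\sum_{\varepsilon,j}e^{-w_{\varepsilon j}}\leqslant Z(a)+2me^{-R}.$$

The module $L(\mu,\nu)$ is spanned by vectors that are multihomogeneous in the $x_{\varepsilon j}$. So $\chi$ is nonzero on a vector of some multidegree $(\alpha,\beta)$ in this module. Then $\chi$ is nonzero on a product of traces of monomials of total multidegree $(\alpha,\beta)$. Elements of positive weight have zero trace, whence
$$\sum_j\alpha_jw_{0j}+\sum_j\beta_jw_{1j}\leqslant0.$$
The partial sums of $\alpha$ and $\beta$ do not exceed those of $\mu$ and $\nu$, respectively, and the totals are equal. Since the $w_{\varepsilon j}$ increase with $j$, summation by parts gives $\sum_j\mu_jw_{0j}+\sum_j\nu_jw_{1j}\leqslant0$. By the multinomial theorem,
$$\Phi(\mu,\nu)\leqslant\Phi(\mu,\nu)\prod_je^{-\mu_jw_{0j}-\nu_jw_{1j}}\leqslant\bigl(Z(a)+2me^{-R}\bigr)^n.$$
Now let $R\to\infty$ and minimize over $a$.
\end{proof}

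\section{Trace polynomials with a prescribed symmetry}

Here we show that the bound of Lemma~\ref{LemmaUpperTrace} is attained up to a polynomial factor, once the variables may take arbitrary values in $B^{(0)}$ and $B^{(1)}$.

A \textit{trace polynomial} of degree $n$ is a linear combination of products of symbols $\Tr(x_{i_1}^{h_1}\cdots x_{i_k}^{h_k})$, where each product involves each of $x_1,\ldots,x_n$ exactly once. It defines a linear form on $\Hom_F(H,\End(W))^{\otimes n}$: on $v_1\otimes\cdots\otimes v_n$ we replace $x_i^h$ by $v_i(h)$ and $\Tr$ by the trace. Every $\GL(W)$-invariant linear form on this space arises in this way~\cite{ProcesiInvariants}.

We need the following form of the Hilbert--Mumford criterion, which is due to G.~Kempf~\cite[Sections~3 and~4]{Kempf} and D.~Luna~\cite{Luna}. \emph{Let $\xi$ be a vector in a rational module of a reductive group over $F$, and let $Q$ be a reductive subgroup that fixes $\xi$. If all homogeneous invariants of positive degree vanish at $\xi$, then there is a one-parameter subgroup $\eta$ centralizing $Q$ such that $\lim_{\tau\to0}\eta(\tau)\xi=0$.}

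\begin{lemma}\label{LemmaLowerTrace}
Let $\rho$ be a representation and $d=\capa(\rho)$. There is a constant $C$ such that for every sufficiently large $N$ one can find partitions $\mu\vdash k$ and $\nu\vdash l$ with at most $\dim V$ parts, a trace polynomial $\psi$ of degree $n=k+l$, and elements $b_1,\ldots,b_k\in B^{(0)}$, $b_{k+1},\ldots,b_n\in B^{(1)}$ for which
$$N\leqslant n\leqslant N+C,\qquad\Phi(\mu,\nu)\geqslant N^{-C}d^N,\qquad(e_{\mu\nu}\psi)\bigl(\hat\rho(b_1),\ldots,\hat\rho(b_n)\bigr)\ne0.$$
\end{lemma}
\begin{proof}
Let $a$, $\mathfrak t$, and $\ell_w$ be as in the proof of Lemma~\ref{LemmaCapacity}, so that $Z(a)=d$. Write $V_w:=\gr_wV$. Below, $w$ runs over the distinct $a$-weights of $V$. We say that a weighting \textit{commutes} with $a$ if the two have common homogeneous bases. Let $\Sigma$ be the cone of all tuples $\mathbf n=(n_w)$ of nonnegative real numbers that are non-increasing in $w$ and satisfy
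\begin{equation}\label{EqSemistable}
\sum_wn_w\,\sigma(V_w,\eta)\leqslant0\quad\text{for every weighting }\eta\text{ commuting with }a.
\end{equation}

\emph{Step 1: $\Sigma$ is a rational polyhedral cone, and it contains $\mathbf p:=(e^{-w})$.} Fix $a$-homogeneous bases of the $W_i$. By~\eqref{EqBases}, each $\sigma(V_w,\eta)$ is the minimum of finitely many integer linear forms in the numbers $\eta_{ij}$. Subdivide the space of these $\eta$ into finitely many rational polyhedral cones on which all $\sigma(V_w,\eta)$ are linear. It suffices to impose~\eqref{EqSemistable} for integer generators of these cones. Only finitely many systems of linear forms arise as the bases vary. Hence $\Sigma$ is defined by finitely many inequalities with integer coefficients.

Let $\eta$ commute with $a$. For small $\tau>0$, the weights of $V$ with respect to $a+\tau\eta$ are the numbers $w+\tau w'$, where $w'$ runs over the $\eta$-weights of $V_w$. So the right derivative of $Z(a+\tau\eta)$ at $\tau=0$ equals $-\sum_we^{-w}\sigma(V_w,\eta)$. It is nonnegative by the choice of $a$. Thus $\mathbf p\in\Sigma$.

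If $\eta\in\mathfrak t$, then $\sigma(V_w,\eta)=\ell_w(\eta)\dim V_w$. Applying~\eqref{EqSemistable} to $\pm\eta$, we get
\begin{equation}\label{EqWeightZero}
\sum_wn_w\,\ell_w(\eta)\dim V_w=0\quad\text{for all }\mathbf n\in\Sigma,\ \eta\in\mathfrak t.
\end{equation}
In particular, this holds for $\eta=a$, where $\ell_w(a)=w$.

\emph{Step 2: tensors attached to the integer points of $\Sigma$.} Let $w_{\varepsilon1}\leqslant w_{\varepsilon2}\leqslant\ldots$ be the weights of $V^{(\varepsilon)}$. Choose a basis $v_{\varepsilon1},v_{\varepsilon2},\ldots$ of $V^{(\varepsilon)}$ such that the lowest components $\bar v_{\varepsilon j}$ of the $v_{\varepsilon j}$ are linearly independent and have the weights $w_{\varepsilon j}$. A nonzero integer point $\mathbf n\in\Sigma$ defines partitions $\mu\vdash k$ and $\nu\vdash l$ by $\mu_j:=n_{w_{0j}}$ and $\nu_j:=n_{w_{1j}}$. Put
$$\xi(\mathbf n):=\bigotimes_c(v_{01}\wedge\cdots\wedge v_{0\mu'_c})\otimes\bigotimes_c(v_{11}\wedge\cdots\wedge v_{1\nu'_c})\in(V^{(0)})^{\otimes k}\otimes(V^{(1)})^{\otimes l}.$$
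Here $c$ runs over the columns, and the exterior products are regarded as skew-symmetric tensors. This is a highest vector of weight $(\mu,\nu)$ for $\GL(V^{(0)})\times\GL(V^{(1)})$. By Schur--Weyl duality, $e_{\mu\nu}\xi(\mathbf n)=\xi(\mathbf n)$. Define $\bar\xi(\mathbf n)\in\mathcal M^{\otimes(k+l)}$ in the same way, using the vectors $\bar v_{\varepsilon j}$.

We claim that some homogeneous $\GL(W)$-invariant of positive degree is nonzero at $\bar\xi(\mathbf n)$. Let $\mathbb T$ be the torus of invertible elements of $\bar B$ whose one-parameter subgroups are the integer points of $\mathfrak t$. We let it act as the identity on the part of $W$ annihilated by $B$. By~\eqref{EqWeightZero}, $\mathbb T$ fixes $\bar\xi(\mathbf n)$. The group $\Aut_B(W)$ commutes with $\mathbb T$ and acts trivially on $\mathcal M$. Hence the reductive group $Q:=\mathbb T\Aut_B(W)$ fixes $\bar\xi(\mathbf n)$.

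A one-parameter subgroup of $\GL(W)$ that centralizes $Q$ acts on $\mathcal M$ through an integer weighting $\eta$ commuting with $a$. Each exterior product in $\bar\xi(\mathbf n)$ is a product of top exterior powers of spaces $\gr_wV^{(\varepsilon)}$. These spaces lie in different $\eta$-graded summands $\mathcal M_w$. Therefore the least $\eta$-weight occurring in $\bar\xi(\mathbf n)$ equals $\sum_wn_w\sigma(V_w,\eta)$, which is not positive. So this subgroup does not move $\bar\xi(\mathbf n)$ to zero, and the claim follows from the criterion.

An invariant of degree $s$ is the restriction of an invariant linear form on the $s$th tensor power. Up to the order of the factors, we have $\bar\xi(\mathbf n_1)\otimes\bar\xi(\mathbf n_2)=\bar\xi(\mathbf n_1+\mathbf n_2)$. Call $\mathbf n$ \textit{good} if some trace polynomial is nonzero at $\bar\xi(\mathbf n)$. We have shown that every nonzero integer point of $\Sigma$ has a good multiple and that sums of good points are good.

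\emph{Step 3: the choice of $\mu$ and $\nu$.} By Steps~1 and~2, $\mathbf p/d=\sum_i\tau_i\mathbf n_i$ for finitely many good points $\mathbf n_i$ and real numbers $\tau_i\geqslant0$. Put $\mathbf n:=\sum_i\lceil N\tau_i\rceil\mathbf n_i$. This point is good, and $n_w=Ne^{-w}/d+O(1)$. Since $\sum_we^{-w}\dim V_w=d$, we get $N\leqslant k+l\leqslant N+O(1)$. By Stirling's formula, for a suitable $C$,
$$\Phi(\mu,\nu)\geqslant N^{-C}\prod_w(de^w)^{Ne^{-w}(\dim V_w)/d}=N^{-C}d^N.$$
The last equality is~\eqref{EqWeightZero} for the point $\mathbf p$ and $\eta=a$.

Choose a trace polynomial $\psi$ that is nonzero at $\bar\xi(\mathbf n)$. The tensor $\bar\xi(\mathbf n)$ has $a$-weight $0$, and $\xi(\mathbf n)-\bar\xi(\mathbf n)$ is a sum of tensors of positive weight. Hence
$$(e_{\mu\nu}\psi)(\xi(\mathbf n))=\psi(\xi(\mathbf n))=\psi(\bar\xi(\mathbf n))\ne0.$$
It remains to write $\xi(\mathbf n)$ as a sum of decomposable tensors in $(V^{(0)})^{\otimes k}\otimes(V^{(1)})^{\otimes l}$.
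\end{proof}

\section{Kemer polynomials and detectable representations}\label{SectionKemer}

Not every trace polynomial gives rise to a non-identity of $B$. We now single out the representations for which this does happen, at the cost of a bounded number of extra variables.

We call a representation $\rho$ \textit{detectable} if there is a number $D_0$ with the following property. Let $\psi$ be a trace polynomial of degree $n$, let $\zeta\in FS_n$, and suppose that $(\zeta\psi)(\hat\rho(b_1),\ldots,\hat\rho(b_n))\ne0$ for some $b_i\in B$. Then there exist $D\leqslant D_0$, $g\in P_{n+D}^H$, and $b_{n+1},\ldots,b_{n+D}\in B$ such that $(\zeta g)(b_1,\ldots,b_{n+D})\ne0$.

The \textit{parameters} of a finite dimensional algebra $A_0$ with Jacobson radical $J$ are the pair $(t,\gamma)$, where $t=\dim A_0/J$ and $\gamma\geqslant0$ is the least integer with $J^{\gamma+1}=0$. We order such pairs lexicographically. We use Kemer's theorem in the following form~\cite{Kemer}, \cite{AKK}, \cite[Chapter~17]{AGPR}.

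\emph{A nonzero finitely generated PI-algebra over $F$ has the same ordinary identities as a finite direct sum of finite dimensional algebras $A_i$ with the following property. If $(t_i,\gamma_i)$ are the parameters of $A_i$, then for every $N_0$ there is a multilinear non-identity of $A_i$ that is alternating in each of $N_0$ sets of $t_i$ variables and in each of $\gamma_i$ sets of $t_i+1$ variables, all these sets being disjoint.}

(Some sources allow an extension of the base field in this statement. This is harmless, since we apply it only finitely many times and are free to extend $F$.)

\begin{lemma}\label{LemmaKemer}
If $B$ has no detectable representations, then $\dim B<\infty$. If the capacities of all detectable representations are at most $d$, where $d\geqslant1$, then there exist $C,r>0$ such that $\Phi(\mu,\nu)\leqslant Cn^rd^n$ for every $L(\mu,\nu)$ of degree $n$ that occurs in $B$.
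\end{lemma}
\begin{proof}
We prove both conclusions for every algebra $B'=\mathcal F/I$, where $I\supseteq\ker\pi$ is a $G$-invariant ideal. Here $I$ need not be related to the $H$-action, and detectability always refers to $B$. Apply Kemer's theorem to $B'$, and let $(t,\gamma)$ be the largest of the parameters of the algebras $A_i$. We use induction on $(t,\gamma)$. If $B'=0$ or $t=0$, then $B'$ is nilpotent and finite dimensional, and there is nothing to prove. Suppose that $t\geqslant1$.

\emph{Step 1: reduction to an ideal.} Fix $N_0$ greater than all $\gamma_i$. Let $\mathcal K$ be the set of ordinary multilinear polynomials that are alternating in $N_0$ sets of size $t$ and in $\gamma$ sets of size $t+1$, all disjoint. Further variables are allowed. The span $\mathcal K(B')$ of the values of these polynomials is a $G$-invariant ideal of $B'$.

The quotient $B'/\mathcal K(B')$ satisfies all identities from $\mathcal K$. If this quotient is nonzero, apply Kemer's theorem to it. A summand with parameters at least $(t,\gamma)$ would have a non-identity in $\mathcal K$, so all summands have smaller parameters. By induction, it remains to prove the conclusions for the $G$-module $\mathcal K(B')$.

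\emph{Step 2: the action of traces.} Write each $A_i$ as the sum of a semisimple subalgebra and its radical $J_i$. In a nonzero evaluation on semisimple and radical elements, an alternating set of more than $t_i$ variables contains a radical element. Hence the polynomials from $\mathcal K$ vanish on $A_i$ if $(t_i,\gamma_i)<(t,\gamma)$.

Call the remaining algebras $A_i$ \textit{top}. For each $f\in\mathcal K$ fix one alternating set $y_1,\ldots,y_t$ among the $N_0$ sets of size $t$. On a top algebra, the $\gamma$ larger sets use up all the radical elements allowed by $J_i^{\gamma+1}=0$. So the value of $f$ depends only on the classes of $y_1,\ldots,y_t$ in the $t$-dimensional space $A_i/J_i$. Since $f$ is alternating in them,
\begin{equation}\label{EqAbsorb}
\delta_uf:=\sum_{j=1}^tf(y_1,\ldots,uy_j,\ldots,y_t,\ldots)=\Tr(u)\,f\quad\text{on }A_i,
\end{equation}
where $\Tr(u)$ is the trace of the left multiplication by $u$ on $A_i/J_i$. The polynomial $\delta_uf$ has the same alternations as $f$, so~\eqref{EqAbsorb} can be iterated.

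Let $Y$ be the disjoint union of the affine spaces $\Hom_F(X\otimes H,A_i)$ over the top algebras. The group $G$ acts on $Y$. Each $u\in\mathcal F$ defines a polynomial function on $Y$, whose values on the $i$th component lie in $A_i$. Let $\mathcal R$ be the algebra of these functions. Let $\mathcal C\subseteq F[Y]$ be the algebra with $1$ generated by the functions $\Tr(u)$, $u\in\mathcal F$.

The algebra $\mathcal C$ is a quotient of the algebra of $\GL_t$-invariants of $\Hom_F(X\otimes H,M_t(F))$. Consequently $\mathcal C$ is finitely generated, and each homomorphism $\mathcal C\to F$ is given by the character of a semisimple $t$-dimensional $\mathcal F$-module~\cite{ProcesiInvariants, AGPR}. By the Cayley--Hamilton theorem and the nilpotency of the $J_i$, every element of $\mathcal R$ is integral over $\mathcal C$. By Shirshov's theorem, $\mathcal C\mathcal R$ is a finitely generated $\mathcal C$-module.

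Let $\mathcal J\subseteq\mathcal R$ be the image of $\mathcal K(\mathcal F)$. By~\eqref{EqAbsorb}, $\mathcal J$ is a $\mathcal C$-submodule of $\mathcal C\mathcal R$. So it is generated by finitely many values of polynomials $f_1,\ldots,f_s\in\mathcal K$. A trace times a value of $f_j$ is again a sum of values of $f_j$. Hence the values of $f_1,\ldots,f_s$ span $\mathcal J$ over $F$.

If an element of $\mathcal K(\mathcal F)$ vanishes in $\mathcal R$, then it is an ordinary identity of all the algebras $A_i$, and hence of $B'$. We therefore have a $G$-equivariant linear surjection $\theta\colon\mathcal J\to\mathcal K(B')$. Its kernel need not be a $\mathcal C$-submodule. However,
$$\mathfrak a:=\{c\in\mathcal C\mid\theta(c\mathcal J)=0\}$$
is a $G$-invariant ideal of $\mathcal C$, and $\theta$ factors through $\mathcal J/\mathfrak a\mathcal J$.

\emph{Step 3: the points of $\mathcal C/\mathfrak a$ are detectable.} Let $\chi\colon\mathcal C\to F$ be a homomorphism with $\chi(\mathfrak a)=0$, and let $\rho$ be the corresponding semisimple representation of $\mathcal F$. If $u\in I$, then~\eqref{EqAbsorb} shows that $\Tr(u)\in\mathfrak a$. So the ideal $\rho(I)$ of the semisimple algebra $\rho(\mathcal F)$ consists of elements of trace zero, and $\rho(I)=0$. Thus $\rho$ factors through $B$. We claim that $\rho$ is detectable if it is nonzero.

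Suppose that $(\zeta\psi)(\hat\rho(b_1),\ldots,\hat\rho(b_n))\ne0$. Fix a basis of $H$. For each $h$ in this basis choose $u_{ih}\in\mathcal F$ with $\pi(u_{ih})=hb_i$. Substituting $u_{ih}$ for $x_i^h$ in $\zeta\psi$, we get an element $c\in\mathcal C$ with $\chi(c)\ne0$. Then $c\notin\mathfrak a$. Hence $\theta(c\,f_j(v_1,\ldots,v_D))\ne0$ for some $j$ and some $v_1,\ldots,v_D\in\mathcal F$, where $D=\deg f_j$.

Take $x_{n+1}^1,\ldots,x_{n+D}^1$ as the variables of $f_j$. Replace each product $\Tr(z_1)\cdots\Tr(z_p)$ in $\psi$, where the $z_i$ are monomials, by $\delta_{z_1}\cdots\delta_{z_p}f_j$. We obtain a polynomial $g\in P_{n+D}^H$. By~\eqref{EqAbsorb}, substituting the $u_{ih}$ and the $v_i$ in $\zeta g$ gives an element of $\mathcal K(\mathcal F)$ whose image in $\mathcal R$ is $c\,f_j(v_1,\ldots,v_D)$. So this element is nonzero in $B'$, and hence
$$(\zeta g)(b_1,\ldots,b_n,\pi(v_1),\ldots,\pi(v_D))\ne0.$$
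The claim follows with $D_0=\max_j\deg f_j$.

\emph{Step 4: highest weights.} Let $\mathfrak r$ be the radical of $\mathfrak a$. The powers of $\mathfrak r$ give a finite $G$-invariant filtration of $\mathcal J/\mathfrak a\mathcal J$, whose factors are finitely generated $\mathcal C/\mathfrak r$-modules. Therefore every constituent of $\mathcal K(B')$ occurs in $(\mathcal C/\mathfrak r)\otimes U$ for one fixed finite dimensional polynomial $G$-module $U$.

Let $L(\mu,\nu)\subseteq\mathcal C/\mathfrak r$ have degree $n\geqslant1$. By the Nullstellensatz, some homomorphism $\chi\colon\mathcal C/\mathfrak r\to F$ is nonzero on it. The corresponding $\rho$ is nonzero because $n\geqslant1$, and it is detectable by Step~3. In particular, if there are no detectable representations, then $\dim\mathcal C/\mathfrak r\leqslant1$ and $\dim\mathcal K(B')<\infty$.

In general, Lemma~\ref{LemmaUpperTrace} gives $\Phi(\mu,\nu)\leqslant d^n$. Every highest weight of $L(\mu,\nu)\otimes U$ is the sum of $(\mu,\nu)$ and a weight of $U$. Adding a weight of $U$ multiplies $\Phi$ by at most a fixed polynomial in $n$. This proves the required estimate.
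\end{proof}

\section{A formula for the exponent and its least non-integer value}\label{SectionProof}

\begin{proof}[Proof of Theorem~\ref{TheoremAssoc}.]
Let $\rho$ be a detectable representation and let $N$ be large. Take $\mu$, $\nu$, $\psi$, and $n$ from Lemma~\ref{LemmaLowerTrace}, and apply the definition of detectability with $\zeta=e_{\mu\nu}$. By Lemma~\ref{LemmaGeneric}(2), there is $D\leqslant D_0$ such that $c_{n+D}^H(A)\geqslant N^{-C'}\capa(\rho)^N$, where $C'$ does not depend on $N$. The difference $n+D-N$ is nonnegative and bounded. So~\eqref{EqStep} yields
\begin{equation}\label{EqLower}
c_N^H(A)\geqslant N^{-C''}\capa(\rho)^N\quad\text{for all large }N.
\end{equation}

Since $A$ is not nilpotent, $c_n^H(A)\geqslant1$ for all $n$. By Lemma~\ref{LemmaGeneric}(1), the algebra $B$ is infinite dimensional. By Lemma~\ref{LemmaKemer}, detectable representations exist. Lemma~\ref{LemmaGeneric}(1) also gives $c_n^H(A)\leqslant Cn^r(2m)^n$, so their capacities are at most $2m$ by~\eqref{EqLower}. By Lemma~\ref{LemmaCapacity}, these capacities form a finite set. Put
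$$d:=\max\{\capa(\rho)\mid\rho\text{ is a detectable representation of }B\}.$$
The lower bound of the theorem follows from~\eqref{EqLower}. The upper bound follows from Lemmas~\ref{LemmaGeneric}(1) and~\ref{LemmaKemer}.

Since $d$ is a capacity, Lemma~\ref{LemmaCapacity} proves assertions (1) and (2). It also shows that $\mathcal D$ contains no non-integer less than $2+2\sqrt2$. Example~\ref{ExampleLeast} below completes the proof of (3).
\end{proof}

\begin{example}\label{ExampleLeast}
Let $A=M_2(F)\oplus Fj$ be a direct sum of ideals, where $j^2=0$. Define a $T_2$-grading by $A^{(0)}=M_2(F)$ and $A^{(v)}=F(e_{12}+j)$. Then the graded PI-exponent $d$ of $A$ equals $2+2\sqrt2$.
\end{example}
\begin{proof}
Give the homogeneous basis elements $e_{11},e_{22},e_{12},e_{12}+j,e_{21}$ the weights $0,0,1,1,-1$. A multilinear graded polynomial is determined by its values on tuples of these elements. It vanishes on every tuple of total weight greater than $1$. For $0<\tau<1$, the number of the remaining $n$-tuples is at most $\tau^{-1}(2+2\tau+\tau^{-1})^n$. Taking $\tau=1/\sqrt2$, we get $d\leqslant2+2\sqrt2$.

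Let $k=[n/32]\geqslant1$. For each of the $\binom nk$ choices of $k$ variables $y_i$ of degree $v$, consider the polynomials $f\,y_1z_1\cdots y_kz_k$. Here the other variables have degree $0$, and $f$ is multilinear in the $n-2k$ variables different from the $y_i$ and $z_i$. The substitution $y_i=e_{12}+j$, $z_i=e_{21}$ gives $fe_{11}$. The set of values of $f$ is invariant under conjugation, so $fe_{11}$ vanishes identically only if $f$ is an identity of $M_2(F)$. Hence
$$c_n^{T_2\text{-}\mathrm{gr}}(A)\geqslant\binom nk\,c_{n-2k}(M_2(F))\geqslant32^k\,c_{n-2k}(M_2(F)).$$
The PI-exponent of $M_2(F)$ is $4$, whence $d>4$. By what we have already proved, $2+2\sqrt2$ is the only possible exponent in the interval $(4,2+2\sqrt2\,]$.
\end{proof}

\begin{remark}
The exponents $3+2\sqrt2$ and $4+2\sqrt2$ of~\cite{GSemigroup} also have the form $m_0+2\sqrt{m_+m_-}$ found in the proof of Lemma~\ref{LemmaCapacity}. The value $1+m+\sqrt m$ in the introduction of the arXiv version of~\cite{GJJ} appears to be a misprint for $1+m+2\sqrt m$: the algebras in question map onto $M_2(F)$, so their exponents are at least $4$. We do not attempt to list all elements of $\mathcal D$.
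\end{remark}

\section{Entropies of algebraic probability distributions}

This section is independent of the previous ones. Let $K\subset\mathbb R$ be a number field and let $K_{>0}$ be the multiplicative group of its positive elements. Consider the $K$-vector space $\mathcal L:=K\otimes_{\mathbb Z}K_{>0}$ and put $\ell(\alpha):=1\otimes\alpha$, so that $\ell(\alpha\beta)=\ell(\alpha)+\ell(\beta)$. Define the $K$-linear map $\val\colon\mathcal L\to\mathbb R$ by $\val\ell(\alpha)=\ln\alpha$.

A \textit{distribution} is a finite tuple $p=(p_i)$ of elements of $K_{>0}$ with sum $1$. Its \textit{formal entropy} is
$$\Ent(p):=-\sum_ip_i\,\ell(p_i)\in\mathcal L.$$
Formal entropies were considered by J.-L.~Cathelineau~\cite{Cathelineau} and M.~Kontsevich~\cite{Kontsevich}. Let $\mathcal E\subseteq\mathcal L$ be the set of all formal entropies. It contains $0$. Splitting each $p_i$ in the proportions given by another distribution, we see that
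\begin{equation}\label{EqGrouping}
\Ent(p)+\sum_ip_iu_i\in\mathcal E\quad\text{for every distribution }p\text{ and all }u_i\in\mathcal E.
\end{equation}
Taking all $u_i$ equal, we conclude that $\mathcal E$ is closed under addition.

\begin{proposition}\label{PropositionEntropy}
Every $v\in\mathcal L$ with $\val v>0$ is the formal entropy of a distribution.
\end{proposition}

To prove Proposition~\ref{PropositionEntropy}, we need two lemmas. Write $u\succeq v$ if $u-v$ is a linear combination of elements of $\mathcal E$ with nonnegative coefficients from $K$. The first lemma is a constructive counterpart of the results of Z.~Dar\'oczy and I.~K\'atai~\cite{DK} and of J.~Lawrence~\cite{Lawrence} on nonnegative information functions.

\begin{lemma}\label{LemmaCone}
If $\val v>0$, then $v\succeq0$.
\end{lemma}
\begin{proof}
Put $\Delta(\alpha):=\alpha\,\ell(\alpha)$. If $\alpha=\sum_i\alpha_i$ with $\alpha_i\in K_{>0}$, then
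\begin{equation}\label{EqSuperadditive}
\Delta(\alpha)-\sum_i\Delta(\alpha_i)=\alpha\Ent\bigl((\alpha_i/\alpha)_i\bigr)\succeq0.
\end{equation}
Call an algebraic integer $\alpha\in K_{>0}$ \textit{dominant} if $\alpha>|\iota(\alpha)|$ for every embedding $\iota\colon K\to\mathbb C$ other than the inclusion. Dominant numbers exist, because the integers of $K$ form a lattice in $K\otimes_{\mathbb Q}\mathbb R$ and the inequalities define a nonempty open cone. A dominant number is at least $1$, since its norm is a nonzero integer.

We first show that $\ell(\alpha)\succeq0$ for a dominant $\alpha$. D.~Lind~\cite{Lind} proved that a real algebraic integer $\alpha\geqslant1$ that exceeds the absolute values of its other conjugates is the spectral radius of a primitive matrix $(m_{ij})$ with nonnegative integer entries. Let $(b_i)$ and $(c_i)$ be right and left Perron eigenvectors of this matrix. They can be chosen with entries in $K_{>0}$. Applying~\eqref{EqSuperadditive} to $\alpha b_i=\sum_jm_{ij}b_j$, we get
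$$\alpha b_i\,\ell(\alpha)+\alpha\Delta(b_i)=\Delta(\alpha b_i)\succeq\sum_jm_{ij}\Delta(b_j).$$
Multiply by $c_i$ and sum over $i$. The terms with $\Delta(b_i)$ cancel, and we obtain $\ell(\alpha)\succeq0$.

Next, let $\alpha>\beta$ be dominant. We show that $\ell(\alpha)\succeq\ell(\beta)$. Choose $j\in\mathbb N$ with $\alpha^j>\beta^{j+1}$ and a real number $\vartheta$ with $\frac j{j+1}<\vartheta<1$. Put
$$q_n:=\bigl[\vartheta\,\alpha^{jn}/\beta^{(j+1)n}\bigr],\qquad\gamma_n:=\alpha^{jn}-q_n\beta^{(j+1)n}.$$
Then $\gamma_n\geqslant(1-\vartheta)\alpha^{jn}$. For every other embedding $\iota$ we have
$$|\iota(\gamma_n)|\leqslant|\iota(\alpha)|^{jn}+\alpha^{jn}\bigl(|\iota(\beta)|/\beta\bigr)^{(j+1)n}=o(\alpha^{jn}).$$
So for large $n$ the number $\gamma_n$ is dominant, and $\Delta(\gamma_n)\succeq0$. By~\eqref{EqSuperadditive},
$$jn\,\alpha^{jn}\,\ell(\alpha)\succeq(j+1)n\,q_n\beta^{(j+1)n}\,\ell(\beta).$$
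The ratio of the right coefficient to the left one tends to $\vartheta(j+1)/j>1$. Since $\ell(\beta)\succeq0$, it follows that $\ell(\alpha)\succeq\ell(\beta)$.

Now let $\gamma\in K$, $\gamma>1$. Choose $M\in\mathbb N$ such that $M\gamma$ is an algebraic integer, and choose a dominant $\alpha$. For large $n$ both $M\gamma\alpha^n$ and $M\alpha^n$ are dominant. Hence $\ell(\gamma)\succeq0$.

Finally, write $v=\sum_ic_i\ell(\gamma_i)$ with $c_i\in K$ and $\gamma_i>1$. Choose rational numbers $q_i\leqslant c_i$ such that $\sum_iq_i\ln\gamma_i>0$, and let $M$ be their common denominator. Then
$$v\succeq\sum_iq_i\,\ell(\gamma_i)=\frac1M\,\ell\Bigl(\prod_i\gamma_i^{Mq_i}\Bigr)\succeq0.\qedhere$$
\end{proof}

\begin{lemma}\label{LemmaArchimedean}
Let $u,y\in\mathcal L$ and $\val u>0$. Then $nu+y\in\mathcal E$ for all sufficiently large $n\in\mathbb N$.
\end{lemma}
\begin{proof}
We first show that some positive integer multiple of $u$ lies in $\mathcal E$. Since $K$ is dense in $K\otimes_{\mathbb Q}\mathbb R$, there is $w\in K\cap(0,1)$ with $|\iota(w)|>1$ for all embeddings $\iota$ other than the inclusion. Then $K=\mathbb Q(w)$, and $w$ is the only root of its minimal polynomial in $[0,1]$. Put $u_0:=\Ent(w,1-w)$.

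Every $c\in K_{>0}$ equals $g(w)$ for some $g\in\mathbb Q[x]$. Adding a large multiple of the square of the minimal polynomial, we may assume that $g$ is positive on $[0,1]$. By P\'olya's theorem~\cite[Section~2.24]{HLP}, we then have $g=\sum_{i=0}^kg_ix^i(1-x)^{k-i}$ for some $k$ and nonnegative rational numbers $g_i$. The $k$-fold product of the distribution $(w,1-w)$ has the formal entropy $ku_0$, and each number $w^i(1-w)^{k-i}$ is one of its entries. Let $z\in\mathcal E$ and let $M$ be any common denominator of the $g_i$. Apply~\eqref{EqGrouping}, attaching $Mg_iz\in\mathcal E$ to one entry of the $i$th kind and $0$ to all other entries. We get $ku_0+Mcz\in\mathcal E$, where $k$ does not depend on $M$.

Adding such relations, we see that for every $u'\succeq0$ there are $k$ and $M_0$ such that $ku_0+Mu'\in\mathcal E$ for all positive multiples $M$ of $M_0$. By Lemma~\ref{LemmaCone}, we can take $u'=u-\delta u_0$ for a small rational $\delta>0$. Choose $M$ so that, in addition, $M\delta$ is an integer not less than $k$. Then
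$$Mu=(ku_0+Mu')+(M\delta-k)u_0\in\mathcal E.$$

Next we show that $\mathcal E-\mathcal E=\mathcal L$. For $c\in K\cap(0,1)$ and $z\in\mathcal E$, both $\Ent(c,1-c)$ and $\Ent(c,1-c)+cz$ lie in $\mathcal E$. So the group $\mathcal E-\mathcal E$ is a $K$-subspace of $\mathcal L$. It is the whole space by Lemma~\ref{LemmaCone}.

Write $y=z_1-z_2$ with $z_1,z_2\in\mathcal E$, and choose $n_0\in\mathbb N$ with $\val(n_0u-z_2)>0$. By the first part of the proof, $M'(n_0u-z_2)\in\mathcal E$ for some $M'\in\mathbb N$, which we may take divisible by $M$. Adding $(M'-1)z_2+z_1$, we get $M'n_0u+y\in\mathcal E$. Since $Mu\in\mathcal E$, we have $nu+y\in\mathcal E$ for all large $n$ divisible by $M$. The other residue classes follow by replacing $y$ with $y+iu$, $0<i<M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropositionEntropy}.]
For an integer $N\geqslant2$ consider the affine map
$$\Theta(z):=\Ent\Bigl(\frac1N,1-\frac1N\Bigr)+\frac zN.$$
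By~\eqref{EqGrouping}, it maps $\mathcal E$ into $\mathcal E$. Its fixed point is $v_0=\frac N{N-1}\Ent\bigl(\frac1N,1-\frac1N\bigr)$, and $\val v_0\to0$ as $N\to\infty$. Fix $N$ such that $\val v_0<\val v$. By Lemma~\ref{LemmaArchimedean}, $v_0+N^k(v-v_0)\in\mathcal E$ for some $k$. The map $\Theta^k$ sends this element to $v$.
\end{proof}

\section{A finite dimensional algebra with a prescribed algebraic PI-exponent}\label{SectionConstruction}

In this section $F$ is an arbitrary field and algebras need not be associative. The codimension $c_n(A)$ is the dimension of the space of multilinear polynomials of degree $n$, with all arrangements of brackets, modulo the identities of $A$.

\begin{theorem}\label{TheoremNonAssoc}
Let $d\geqslant1$ be a real algebraic number. Over any field $F$ there exist a finite dimensional algebra $A$ and constants $C_1,C_2>0$, $r_1,r_2\in\mathbb R$ such that
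$$C_1n^{r_1}d^n\leqslant c_n(A)\leqslant C_2n^{r_2}d^n\quad\text{for all }n\in\mathbb N.$$
The algebra $A$ can be chosen commutative, or anticommutative, or satisfying the identity $x(yz)\equiv0$.
\end{theorem}
\begin{proof}
Let $K=\mathbb Q(d)$. There is a distribution $p=(p_1,\ldots,p_k)$ with $\Ent(p)=\ell(d)$. For $d>1$ this is Proposition~\ref{PropositionEntropy}, and for $d=1$ we take $p=(1)$. Thus
$$\prod_ip_i^{-p_i}=d,\qquad\sum_ip_i\,\ell(dp_i)=0.$$
The numbers $dp_i$ generate a free abelian subgroup $\Gamma\cong\mathbb Z^s$ of $K_{>0}$. Let $\gamma_i\in\mathbb Z^s$ be the coordinate vector of $dp_i$. The map $K\otimes_{\mathbb Z}\Gamma\to\mathcal L$ is injective, so $\sum_ip_i\gamma_i=0$. Hence $p$ lies in the rational polyhedral cone $\{x\in\mathbb R^k\mid x_i\geqslant0,\ \sum_ix_i\gamma_i=0\}$. Consequently
\begin{equation}\label{EqCycles}
p=\sum_{j=1}^r\tau_j\kappa_j,\qquad\prod_{i=1}^k(dp_i)^{\kappa_{ji}}=1\quad\text{for }1\leqslant j\leqslant r,
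\end{equation}
for some real $\tau_j\geqslant0$ and some nonzero vectors $\kappa_j=(\kappa_{j1},\ldots,\kappa_{jk})$ with nonnegative integer entries.

For each $j$ choose a word $\omega_j$ in the letters $a_1,\ldots,a_k$ that contains $a_i$ exactly $\kappa_{ji}$ times. Let $L_j$ be its length, and denote its letters in order by $\omega_j(0),\ldots,\omega_j(L_j-1)$. Let $A$ have the basis
$$a_1,\ldots,a_k,\qquad b,\qquad z_{jl}\quad(1\leqslant j\leqslant r,\ l\in\mathbb Z/L_j\mathbb Z).$$
Fix $\varepsilon\in\{1,-1,0\}$ and define
$$z_{jl}\,\omega_j(l)=z_{j,l+1},\qquad z_{j0}\,b=z_{j+1,0}\ \ (j<r),\qquad y\,z_{jl}=\varepsilon\,z_{jl}\,y$$
for $y\in\{a_1,\ldots,a_k,b\}$. All other products of basis elements are zero. The three values of $\varepsilon$ give the three kinds of algebras named in the theorem.

\emph{Upper bound.} A nonzero product of $n\geqslant2$ basis elements contains exactly one factor $z_{jl}$. Up to sign, it is a left-normed product that starts with this factor. It contains at most $r-1$ factors $b$. Its factors $a_i$ can be grouped into complete copies of the words $\omega_j$ and fewer than $L_1+\ldots+L_r$ further letters. By~\eqref{EqCycles}, the product of the numbers $dp_i$ over all these factors is at least some constant $c>0$. Hence the product of the corresponding $p_i$ is at least $cd^{-n}$.

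The sum of such products of the $p_i$ over all words of a fixed length in $a_1,\ldots,a_k$ equals $1$. So, once the factor $z_{jl}$, its position, and the positions of the factors $b$ are fixed, there are at most $d^n/c$ possibilities for the other factors. Therefore at most $O(n^rd^n)$ tuples of basis elements have a nonzero product for some order and some arrangement of brackets. A multilinear polynomial is determined modulo the identities by its values on these tuples. Thus $c_n(A)=O(n^rd^n)$.

\emph{Lower bound.} Let $n$ be large and put $t_j:=[(n-r)\tau_j]$. Since $\sum_j\tau_jL_j=1$, there is an initial segment $\omega'$ of $\omega_r\omega_r\cdots$, of bounded length, such that the word
$$\omega:=\omega_1^{t_1}\,b\,\omega_2^{t_2}\,b\cdots b\,\omega_r^{t_r}\,\omega'$$
has length $n-1$. It contains $n_i=np_i+O(1)$ letters $a_i$, and $\sum_in_i=n-r$. The left-normed product $z_{10}\,\omega$ is nonzero.

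Consider the substitutions $\varphi$ that send $y_0$ to $z_{10}$, send $y_1,\ldots,y_{r-1}$ to $b$, and send exactly $n_i$ of the variables $x_1,\ldots,x_{n-r}$ to $a_i$ for each $i$. For each $\varphi$ choose a left-normed multilinear monomial $f_\varphi$ in these $n$ variables that becomes $z_{10}\,\omega$ letter by letter under $\varphi$. Under another such substitution, $f_\varphi$ becomes $z_{10}$ followed by a different word with the letters $b$ in the same places. This product is zero, because for each $z_{jl}$ there is only one $i$ with $z_{jl}a_i\ne0$. Hence the monomials $f_\varphi$ are linearly independent modulo the identities of $A$. By Stirling's formula,
$$c_n(A)\geqslant\frac{(n-r)!}{n_1!\cdots n_k!}\geqslant C_1n^{r_1}\Bigl(\prod_ip_i^{-p_i}\Bigr)^n=C_1n^{r_1}d^n.$$
Since $A$ is not nilpotent, we can decrease $C_1$ so that the inequality holds for all $n$.
\end{proof}

\begin{corollary}
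Every real algebraic number greater than or equal to $2$ is the PI-exponent of a finite dimensional algebra with $1$.
\end{corollary}
\begin{proof}
Let $A$ be the algebra constructed above for $d\geqslant1$ and $\varepsilon=0$. We show that the algebra $A^+=A\oplus F1$ has the exponent $d+1$. Deleting the factors $1$ from a nonzero product of basis elements, we obtain either the empty product or a nonzero product in $A$. So the count of tuples above gives
$$c_n(A^+)\leqslant C(n+1)^r\sum_{l=0}^n\binom nld^{n-l}=C(n+1)^r(d+1)^n.$$

For the lower bound, put $l=[n/(d+1)]$. Choose $l$ of the $n-r$ variables $x_i$ and send them to $1$. On the other variables use a substitution $\varphi$ of degree $n-l$ from the proof of the theorem. In $f_\varphi$ replace $y_0$ by $uy_0$, where $u$ is a product of the $l$ chosen variables. Since $a_iz_{10}=0$ and $a_ia_j=0$, the resulting monomial vanishes under any of our substitutions that does not send all the chosen variables to $1$. So each of these monomials is nonzero under its own substitution and zero under all the others. Hence $c_n(A^+)\geqslant\binom{n-r}lC_1(n-l)^{r_1}d^{n-l}$, and the $n$th root of the right-hand side tends to $d+1$.
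\end{proof}

\end{document}
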